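\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\A}{{\bf A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\BP}{\operatorname{BP}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}

\begin{document}

\title{The Optimal Threshold of Reweighted Basis Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
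Reweighted $\ell_1$ minimization can recover sparse signals from fewer i.i.d.\ Gaussian measurements than basis pursuit. Khajehnejad, Xu, Avestimehr and Hassibi proved that it raises the weak threshold by some factor $1+\epsilon_0$. We determine how far reweighting can go. If the entries of the signal have a limiting law $X$ with finite variance, the critical number of measurements per unknown is
\[
\delta_*(X)=\max\Big\{\Prob(X\ne0),\ \sup_{\tau>0}\tau^{-2}\mmse(\tau)\Big\},
\]
where $\mmse(\tau)$ is the least mean square error in estimating $X$ in Gaussian noise of variance $\tau^2$. Above $\delta_*$, a single algorithm, which is told neither the law nor the sparsity, recovers the signal exactly with a bounded number of weighted $\ell_1$ programs. Below $\delta_*$, no algorithm that computes its weights entrywise from earlier solutions succeeds in a bounded number of steps. For Gaussian nonzero entries, the optimal threshold is more than $4.6$ times that of basis pursuit at small sampling ratios. With randomly rescaled columns, the same algorithm needs only $(1+\epsilon)k$ measurements for $k$ nonzero entries.
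\end{abstract}

\section{Introduction}
\label{sec:intro}

In compressed sensing one observes $y=\A x$, where $x\in\R^n$ has $k$ nonzero entries and $\A$ has $m<n$ rows. The standard decoder is $\ell_1$ minimization, or basis pursuit. When $\A$ is i.i.d.\ Gaussian and $m/n\to\delta$, it recovers a fixed signal with high probability if $k/n$ stays below the \emph{weak threshold} $\mu_W(\delta)$, and it fails above that value \cite{D,DT}.

Reweighted $\ell_1$ minimization \cite{CWB} solves the program several times, with weights computed from the earlier solutions. The main theorem of Khajehnejad, Xu, Avestimehr and Hassibi \cite{KXAH} states that a two-step version recovers signals with $(1+\epsilon_0)\mu_W(\delta)n$ Gaussian nonzero entries, for some $\epsilon_0>0$. Their argument extends to symmetric densities with a nonvanishing derivative of finite order at the origin. In their numerical example the certified value is $\epsilon_0=5\times10^{-4}$, while simulations show about $0.2$. This leaves open how large an improvement reweighting can give.

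\medskip
\noindent\textbf{Our Contributions.} We find the optimal threshold of reweighted $\ell_1$ minimization with entrywise weights and a bounded number of steps, for every sampling ratio and every law of the entries with finite variance (Theorem~\ref{thm:main}). Apart from the obvious requirement that there be as many measurements as nonzero entries, it is the threshold of Bayes-optimal approximate message passing (AMP) \cite{KMSSZ}. One explicit reweighted algorithm attains it for all laws at once. That algorithm sees $\A$ and $y$ only through the solutions of weighted $\ell_1$ programs.

For Gaussian nonzero entries, this identifies the best possible $\epsilon_0$ over all such algorithms (Corollary~\ref{cor:gauss}). It exceeds $3.6$ for small $\delta$, and is numerically about $0.57$ at $\delta=0.59$. If the columns of $\A$ may be rescaled by bounded random factors, the threshold comes arbitrarily close to $k=m$ (Corollary~\ref{cor:scale}). These gains use more than two programs. Their number does not depend on $n$, but it is very large, and we do not propose the algorithm for practical use.

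Several earlier results are related. Xu and Cho \cite{XC} introduced random column scaling to obtain some strict improvement for constant-modulus signals. Celentano and Montanari \cite{CM1} showed that a single convex penalty generally falls short of Bayes AMP. Thresholds of AMP with nonconvex denoisers are studied in \cite{DJM}, and in \cite{MRO} for the log-sum penalty that underlies \cite{CWB}.

Our algorithm uses the Frank--Wolfe method \cite{FW} to make weighted $\ell_1$ programs compute projections. With these it imitates orthogonal, or vector, AMP \cite{MP,RSF,Tak}. The denoiser is fitted by score matching \cite{Hyv}, in the spirit of \cite{GD}. Our converse reduces to the lower bound of Celentano, Montanari and Wu for first-order methods \cite{CMW}. The reduction requires control of exact solutions of linear programs whose weights depend on $\A$. For this we apply Gordon's inequality \cite{Gordon,Sto,TOH} conditionally on the earlier solutions, an idea that appears in \cite{CM2}. Zhang and Li \cite{ZL} analyzed iterated linear programs for the binary perceptron in this way, and found that conditioning tilts the law of the matrix by a product of determinants. Lemma~\ref{lem:cond} is the counterpart of that fact for our programs. Two-stage estimators on reused data are also analyzed in \cite{CL}.

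Sections~\ref{sec:def} and~\ref{sec:model} give the notation and the model. Section~\ref{sec:alg} describes the algorithm and states the main theorem. Sections~\ref{sec:proj} and~\ref{sec:perfect} analyze the steps of the algorithm, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:size} evaluates the improvement. Three lemmas used in the converse are proved in the appendices.

\section{Basic Definitions}
\label{sec:def}

For $u,v\in\R^n$ we write $\ip uv=\frac1n\sum_iu_iv_i$ and $\|u\|=\ip uu^{1/2}$. The unnormalized Euclidean norm is $|u|_2$. For random variables, $\ip UV=\E UV$ and $\|U\|^2=\E U^2$. Products, absolute values, inequalities and scalar functions act on vectors entry by entry.

``With high probability'' (w.h.p.) means with probability tending to one as $n\to\infty$, and limits of random quantities are in probability. We write $(u^1,\dots,u^r)\Rightarrow(U_1,\dots,U_r)$ if the empirical law of the $n$ points $(u^1_i,\dots,u^r_i)$ converges to the law of $(U_1,\dots,U_r)$ in the quadratic Wasserstein distance. This amounts to weak convergence together with convergence of second moments.

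Soft thresholding is $\eta(s;t)=\operatorname{sgn}(s)(|s|-t)_+$. The letter $Z$ denotes a standard normal variable independent of $X$, and
\[
\mmse(\tau)=\E\big(X-\E[X\mid X+\tau Z]\big)^2 .
\]
This is a continuous nondecreasing function of $\tau>0$.

\section{Signal Model and Problem Description}
\label{sec:model}

The matrix $\A$ has i.i.d.\ $\mathcal N(0,1/m)$ entries, and $m/n\to\delta\in(0,1)$. The signal $x$ is deterministic, with support $K$ of size $k$. We assume that
\[
x\Rightarrow X,\qquad \E X^2<\infty,\qquad k/n\to\mu=\Prob(X\ne0)\in(0,1).
\]
Signals with i.i.d.\ nonzero entries, as in \cite{KXAH}, are covered by conditioning on $x$. Constants $C$ do not depend on $n$ and may change from line to line.

Let $N=\ker\A$, and let $P$ be the orthogonal projection onto $N^\perp$. Kashin's theorem for random subspaces \cite{Kashin,GG} states that w.h.p.
\begin{equation}\label{eq:kashin}
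\|u\|\le C(\delta)\,\ip{\one}{|u|}\qquad\text{for all }u\in N .
\end{equation}
Applied to $u=z-x$, it gives
\begin{equation}\label{eq:apriori}
\|z\|\le C\big(1+\kappa^{-1}\ip w{|z|}\big)\qquad\text{whenever }\A z=y\text{ and }w\ge\kappa>0 .
\end{equation}

For a positive vector $w$, let $\BP(w)$ be any minimizer of $\ip w{|z|}$ subject to $\A z=y$.

\begin{definition}\label{def:entry}
A reweighted $\ell_1$ algorithm computes $\hat x^t=\BP(w^t)$ for $t=1,2,\dots$, starting from $w^1=\one$. It is \emph{entrywise} if the following hold for each $t$.
\begin{enumerate}
\item The entries of $w^t$ are bounded below by a positive constant independent of $n$.
\item For every $\epsilon>0$ there is a Lipschitz function $g:\R^{t-1}\to\R$ such that w.h.p.\ $\|w^t-g(\hat x^1,\dots,\hat x^{t-1})\|\le\epsilon$.
\end{enumerate}
\end{definition}

The functions $g$ may depend on $\delta$ and on the law of $X$. The rule $w^t=1/(|\hat x^{t-1}|+\epsilon)$ of \cite{CWB} is clearly entrywise. The definition also allows jumps, and parameters tuned by empirical averages or quantiles, as in \cite{KXAH}; see the end of Section~\ref{sec:converse}. Our problem is to find the least $\delta$ at which an entrywise algorithm can recover $x$ in a bounded number of steps.

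\section{The Reweighted $\ell_1$ Algorithm}
\label{sec:alg}

The algorithm has one subroutine. Given an integer $R\ge2$ and $c\in[\frac12,\frac32]^n$, put $\kappa=R^{-8}$, start from $z=\BP(\one)$ and $p=|z|$, and repeat $\kappa^{-4}$ times
\begin{equation}\label{eq:fw}
\hat z=\BP(\kappa\one+cp),\qquad p\leftarrow p+\kappa^3(|\hat z|-p),\qquad z\leftarrow z+\kappa^3(\hat z-z).
\end{equation}
We denote the final $z$ by $\LS_R(c)$.

Let $\phi_0(s)=s$, and let $\phi_1,\phi_2,\dots$ list the functions $\sin(qs)$ and $\cos(qs)$ with $q$ a positive rational. Let $\operatorname{clip}_R$ denote truncation to $[-R,R]$.

\begin{algorithm}[ht]
\caption{Reweighted $\ell_1$ minimization with no prior information.}\label{alg:main}
For $R=2,3,\dots$ and $J=1,\dots,R$, perform Step 1 and then repeat Steps 2--5 $J$ times.
\begin{enumerate}
\item Set $z^0=\LS_R(\one)$ and $u=0$.
\item Set $e=\operatorname{clip}_R\Big(\dfrac{uz^0}{(z^0)^2+1/R}\Big)$ and $\tilde u=R^3\big(z^0-\LS_R(\one+R^{-3}e)\big)$.
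\item Set $r=u+\frac nm(z^0-u+\tilde u)$.
\item For $0\le i,l\le J$ let $\Gamma_{il}=\ip{\phi_i(r)}{\phi_l(r)}$ and $b_i=\ip{\one}{\phi_i'(r)}$. Set
\[
\beta=(\Gamma+I/R)^{-1}b,\qquad u=r-\frac{1}{b^T\beta}\sum_{i=0}^J\beta_i\phi_i(r).
\]
\item For $l=1,\dots,J$ compute $\BP\big(1/l+(1-l|r|)_+\big)$. If it has fewer than $m$ nonzero entries, output it and stop.
\end{enumerate}
\end{algorithm}

The idea is as follows. In \eqref{eq:fw} the weight of a coordinate \emph{increases} with its past magnitude. This spreads successive solutions over many supports, and their average approaches a weighted least squares solution. Step 2 differentiates that solution with respect to its weights, which yields the projection of $u$ onto $N$. Steps 3 and 4 use this projection to form a noisy copy $r$ of $x$ and to reduce its noise. Once the noise is small, Step 5 penalizes the coordinates that appear to be zero, as in \cite{KXAH}.

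\begin{thm}[Optimal threshold of reweighted $\ell_1$ minimization]\label{thm:main}
Let
\[
\delta_*=\delta_*(X)=\max\Big\{\mu,\ \sup_{\tau>0}\frac{\mmse(\tau)}{\tau^2}\Big\}.
\]
\begin{enumerate}
\item[(a)] If $\delta>\delta_*$, then w.h.p.\ Algorithm~\ref{alg:main} outputs $x$ after at most $T$ weighted $\ell_1$ programs, where $T$ depends only on $\delta$ and the law of $X$.
\item[(b)] If $\delta<\delta_*$, then for every entrywise algorithm and every fixed $t$, w.h.p.\ $x$ is not the unique solution of the $t$-th program. Moreover, $\|\hat x^t-x\|^2\ge\mmse(\tau)-o(1)$ for every $\tau$ with $\mmse(\tau)>\delta\tau^2$.
\end{enumerate}
\end{thm}

Algorithm~\ref{alg:main} is itself entrywise, as we check in Section~\ref{sec:converse}. Thus $\delta_*$ is both its own threshold and the best threshold in the class.

\section{Approximate Projection, Steps 1 and 2 of the Algorithm}
\label{sec:proj}

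Let $z(c)$ minimize $\ip c{z^2}$ subject to $\A z=y$. Then $z(\one)=Px$, and $\|z(c)\|\le\sqrt3\|x\|$ for $c\in[\frac12,\frac32]^n$. The constants in this section depend only on $\delta$ and $\|X\|$.

\begin{lem}\label{lem:ls}
For all large $R$, w.h.p.\ $\|\LS_R(c)-z(c)\|\le CR^{-4}$ simultaneously for all $c\in[\frac12,\frac32]^n$.
\end{lem}

\begin{proof}
Throughout \eqref{eq:fw} we have $\A z=y$ and $|z|\le p$. Put
\[
F(p)=\tfrac12\ip c{p^2}+\kappa\ip{\one}p,\qquad p^*=|z(c)| .
\]
The gradient of $F$ for the normalized inner product is the weight vector $w=\kappa\one+cp$. Optimality of $\hat z$ and convexity of $F$ give
\[
\ip w{|\hat z|-p}\le\ip w{p^*-p}\le F(p^*)-F(p).
\]
Also $\ip w{|\hat z|}\le\|w\|\|x\|$, so \eqref{eq:apriori} gives $\|\hat z\|\le C(1+\|p\|)/\kappa$. Since $\|p\|^2\le4F(p)$, the updated vector $p^+$ satisfies
\[
F(p^+)\le F(p)-\kappa^3\big(F(p)-F(p^*)\big)+C\kappa^4\big(1+F(p)\big).
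\]
Both $F(p^*)$ and the initial value of $F$ are at most $C$. For small $\kappa$, the gap $D=(F(p)-F(p^*))_+$ therefore obeys $D^+\le(1-\kappa^3/2)D+C\kappa^4$. After $\kappa^{-4}$ steps, $D\le C\kappa$.

Finally, $cz(c)\in N^\perp$ and $z-z(c)\in N$. Hence
\[
\tfrac14\|z-z(c)\|^2\le\tfrac12\ip c{z^2}-\tfrac12\ip c{z(c)^2}\le D+\kappa\|z(c)\|\le CR^{-8}.\qedhere
\]
\end{proof}

For vectors depending on $R$, write $u_R\approx u$ if, for every $\epsilon>0$ and all sufficiently large $R$, w.h.p.\ $\|u_R-u\|\le\epsilon$. Lemma~\ref{lem:ls} gives $z^0\approx Px$.

\begin{lem}\label{lem:proj}
Suppose $u\Rightarrow U$, and Step 2 is applied to a vector $u_R\approx u$. Then its output satisfies $\tilde u\approx(I-P)u$.
\end{lem}

\begin{proof}
Let $c=\one+R^{-3}e$. From $(I-P)(cz(c))=0$ and $Pz(c)=Px$ we get
\[
Px-z(c)=R^{-3}(I-P)\big(ez(c)\big).
\]
Since $|e|\le R$, this shows $\|Px-z(c)\|\le CR^{-2}$. By Lemma~\ref{lem:ls}, it follows that $\|ez(c)-ez^0\|\le C/R$ and
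\[
\|\tilde u-(I-P)(ez^0)\|\le C/R .
\]

It remains to show $ez^0\approx u$. Fix $M$ and let $R\ge M^2$. On coordinates where $|u_R|\le M$ and $|z^0|\ge1/M$ there is no clipping, and $|ez^0-u_R|\le M^3/R$. On the other coordinates, $|ez^0-u_R|\le|u_R|$. By rotation invariance,
\[
Px\Rightarrow\delta X+\sqrt{\delta(1-\delta)}\,\|X\|Z,
\]
and this law has no atom at zero. So the other coordinates form an arbitrarily small fraction when $M$, and then $R$, are large. Their contribution to the norm is small, because $u_R\approx u$ and $u\Rightarrow U$.
\end{proof}

\section{Perfect Recovery, Steps 3 to 5 of the Algorithm}
\label{sec:perfect}

We use the following special case of the state evolution theorem for vector AMP \cite{RSF}; see also \cite{Tak}. Let $f_0=0$ and $u^0=0$, and for $j\ge1$ define
\begin{equation}\label{eq:vamp}
r^j=u^{j-1}+\delta^{-1}P(x-u^{j-1}),\qquad u^j=f_j(r^j),\qquad
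\tau_j^2=\frac{1-\delta}\delta\,\big\|f_{j-1}(X+\tau_{j-1}Z)-X\big\|^2 .
\end{equation}
Suppose that each $\tau_j$ is positive, each $f_j$ has bounded first and second derivatives, and $\E f_j'(X+\tau_jZ)=0$. Then $(x,r^j)\Rightarrow(X,X+\tau_jZ)$ for every fixed $j$.

\begin{lem}[Approximate recovery]\label{lem:approx}
Let $\delta>\delta_*$ and $\epsilon>0$. For every large $J$ there is $j\le J$ such that, for all large $R$, the vector $r$ of the $j$-th repetition satisfies $\|r-x\|\le2\epsilon$ w.h.p.
\end{lem}

\begin{proof}
For $\tau>0$ let $Y=X+\tau Z$. Define $\Gamma_{il}=\E\phi_i(Y)\phi_l(Y)$ and $b_i=\E\phi_i'(Y)$ for $0\le i,l\le J$. The matrix $\Gamma$ is invertible because $Y$ has a positive density, and $b_0=1$. The population version of Step 4 is
\[
f(s)=s-\psi(s),\qquad \psi=\frac{\sum_i(\Gamma^{-1}b)_i\phi_i}{b^T\Gamma^{-1}b}.
\]
It satisfies $\E f'(Y)=0$.

Gaussian integration by parts gives $\tau b_i=\E Z\phi_i(Y)$. Hence $I_J(\tau)=\tau^2b^T\Gamma^{-1}b$ is the squared norm of the projection of $Z$ onto the span of $\phi_0(Y),\dots,\phi_J(Y)$. Moreover $\E Z\psi(Y)=\tau$ and $\E\psi(Y)^2=\tau^2/I_J(\tau)$, so
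\begin{equation}\label{eq:risk}
\|f(Y)-X\|^2=\|\tau Z-\psi(Y)\|^2=\tau^2\,\frac{1-I_J(\tau)}{I_J(\tau)} .
\end{equation}
By uniqueness of Fourier transforms, the $\phi_i(Y)$ span a dense subspace of the square integrable functions of $Y$. Therefore, as $J\to\infty$,
\[
I_J(\tau)\uparrow\big\|\E[Z\mid Y]\big\|^2=1-\frac{\mmse(\tau)}{\tau^2}\in[1-\delta_*,1).
\]

Run \eqref{eq:vamp} with $f_j$ equal to this $f$ at $\tau=\tau_j$. The value $\tau_1$ does not depend on $J$, and we may assume $\epsilon<\tau_1$. Fix $\delta'\in(\delta_*,\delta)$. The open sets $\{\tau:I_J(\tau)>1-\delta'\}$ increase with $J$ and cover $(0,\infty)$, so for large $J$ they contain $[\epsilon,\tau_1]$. While $\tau_j$ lies in this interval, \eqref{eq:risk} gives
\[
\tau_{j+1}^2\le\frac{(1-\delta)\delta'}{\delta(1-\delta')}\,\tau_j^2 .
\]
The factor is less than one and does not depend on $J$. Hence, for large $J$, we have $\tau_j<\epsilon$ for some $j\le J$.

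Now fix $J$, and let $r^j_R,u^j_R$ be the vectors computed by the algorithm. If $u_R^{j-1}\approx u^{j-1}$, then Lemmas~\ref{lem:ls} and~\ref{lem:proj} give $r^j_R\approx r^j$. The empirical $\Gamma$ and $b$ of Step 4 are then w.h.p.\ arbitrarily close to their population values for large $R$. Since the $\phi_i$ are Lipschitz, $u^j_R\approx u^j$. The lemma follows by induction, because $\|r^j-x\|\to\tau_j$.
\end{proof}

The next lemma holds uniformly in the weights, so it does not matter that they depend on $\A$. Let $\one_{\overline K}$ be the indicator vector of the complement of $K$.

\begin{lem}\label{lem:exact}
Let $\delta>\mu$. There is $c_0>0$ such that w.h.p., for every positive $w$ with $\|w-\one_{\overline K}\|<c_0$, the signal $x$ is the unique minimizer of $\ip w{|z|}$ subject to $\A z=y$.
\end{lem}

\begin{proof}
If $u\in N$, then $\A_Ku_K=-\A_{\overline K}u_{\overline K}$. Projecting onto the orthogonal complement of the range of $\A_K$ shows that $u_{\overline K}$ lies in the kernel of a Gaussian matrix of size $(m-k)\times(n-k)$. Inequality \eqref{eq:kashin} applies to that kernel. Since $\mu<\delta$, the standard bounds on extreme singular values also give $|u_K|_2\le C|u_{\overline K}|_2$. So w.h.p.\ $\ip{\one_{\overline K}}{|u|}\ge c_0\|u\|$ for all $u\in N$. For $u\ne0$ this yields
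\[
\ip w{|x+u|-|x|}\ge\ip{\one_{\overline K}}{|u|}-\|w-\one_{\overline K}\|\,\|u\|>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Almost surely, for every index set $S$ with $|S|<m$, the matrix $\A_S$ is injective, and its range contains $y$ only if $K\subseteq S$. Hence the algorithm never outputs a vector other than $x$.

The weights $w$ in Step 5 satisfy
\[
\|w-\one_{\overline K}\|\le\frac1l+\Prob\big(0<|X|\le1/l\big)^{1/2}+l\|r-x\|+o(1).
\]
Choose $l$ so that the first two terms sum to less than $c_0/2$. Apply Lemma~\ref{lem:approx} with $\epsilon=c_0/(4l)$, taking $J\ge l$ and then $R\ge J$ large. By Lemma~\ref{lem:exact}, w.h.p.\ Step 5 finds $x$ no later than the pass $(R,J)$, and the algorithm stops because $k<m$. These choices depend only on $\delta$ and the law of $X$.
\end{proof}

\section{Optimality Among Entrywise Algorithms}
\label{sec:converse}

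A first-order method can nearly minimize a weighted $\ell_1$ norm in a bounded number of iterations. To apply the lower bound of \cite{CMW}, we must show that such a near-minimizer is close to the exact solution. This is not automatic, since the program has no strong convexity and its weights depend on $\A$.

\begin{thm}[Stability]\label{thm:stable}
Fix an entrywise algorithm and a step $t$. Then $(x,\hat x^1,\dots,\hat x^t)$ has a limit in the sense of $\Rightarrow$. If random vectors $z$ satisfy $\A z=y$ and $\ip{w^t}{|z|}\le\ip{w^t}{|\hat x^t|}+o(1)$, then $\|z-\hat x^t\|\to0$.
\end{thm}

The proof has three ingredients. We describe the law of $N$ given earlier solutions, solve a limiting program, and compare the actual program with that limit.

\subsection{The Null Space Given Earlier Solutions}

A \emph{chain} of length $r$ is a sequence of pairs of dual linear programs
\begin{equation}\label{eq:chain}
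\min_{h\in N}\ \ip{\tilde w^j}{|\tilde x^j+h|}\ =\ \max\big\{\ip v{\tilde x^j}:v\in N^\perp,\ |v|\le\tilde w^j\big\},\qquad 1\le j\le r .
\end{equation}
Here $\tilde w^j>0$. The pair $(\tilde x^j,\tilde w^j)$ is a function of the data and solutions of the earlier programs, plus fresh independent noise that is uniform on $[0,1/n]^{2n}$. The noise removes ties and is used only in the analysis.

\begin{lem}\label{lem:cond}
Almost surely the programs of a chain have unique primal and dual solutions $h^j,v^j$. Let $\sH$ and $\sV$ be the spans of the $h^j$ and of the $v^j$, and let $\cF$ be generated by all $\tilde x^j,\tilde w^j,h^j,v^j$. Let $\nu$ be the uniform measure on the $(n-m)$-dimensional subspaces that contain $\sH$ and are orthogonal to $\sV$. Given $\cF$, the subspace $N$ has a density $\rho$ with respect to $\nu$, and $\int\rho^2\,d\nu\le(3n)^{16r^2}$.
\end{lem}

The proof is in Appendix~\ref{app:cond}.

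\subsection{The Limiting Program}

The following definition describes the limits of the chains that we will construct.

\begin{definition}\label{def:state}
A \emph{state} is a tuple $\Sigma=(X,H_1,V_1,\dots,H_r,V_r)$ of square integrable random variables with the following properties. The spans $\cH$ of the $H_j$ and $\cV$ of the $V_j$ are orthogonal, and each has dimension $r$. With $\hat X_j=X+H_j$,
\[
\hat X_j=\eta(Y_j;\theta_jW_j),\qquad V_j=(Y_j-\hat X_j)/\theta_j,\qquad\Prob(\hat X_j\ne0)=\delta .
\]
Here $\theta_j>0$ is a constant, $W_j$ is a positive function of $(X,\hat X_1,\dots,\hat X_{j-1})$, and $Y_j$ is a nondegenerate Gaussian conditionally on $(X,Y_1,\dots,Y_{j-1})$.
\end{definition}

Fix a state, and let $W\in L^2$ be a function of $(X,\hat X_1,\dots,\hat X_r)$ that is bounded below by a positive constant. Work on any probability space that also carries a standard normal $G$ independent of $\Sigma$. Write $U^\circ$ for the component of $U\in L^2$ orthogonal to $\cH\oplus\cV$. The roles of $N$ and $N^\perp$ are played by the mutually dual cones
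\[
\cK=\big\{U\perp\cV:\ \ip GU\ge\sqrt\delta\,\|U^\circ\|\big\},\qquad
\cK^*=\big\{S\perp\cH:\ \ip GS\ge\sqrt{1-\delta}\,\|S^\circ\|\big\}.
\]

\begin{lem}\label{lem:limit}
The two programs
\begin{equation}\label{eq:limit}
\min_{U\in\cK}\ \ip W{|X+U|},\qquad\max\big\{\ip SX:S\in\cK^*,\ |S|\le W\big\}
\end{equation}
attain a common value $\Lambda$. The minimizer $H$ is unique and satisfies $\ip GH=\sqrt\delta\|H^\circ\|$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $H\in\{0,H_1,\dots,H_r\}$.
\item[(ii)] The maximizer $V$ is unique, $\ip GV=\sqrt{1-\delta}\|V^\circ\|$, and $(\Sigma,H,V)$ is a state.
\end{enumerate}
The unique solutions are functions of $(\Sigma,G)$ that do not depend on the probability space.
\end{lem}

\begin{lem}\label{lem:transfer}
Suppose a chain satisfies $a=(x,h^1,v^1,\dots,h^r,v^r)\Rightarrow\Sigma$. Extend it by a program with data $(\tilde x,\tilde w)$, where $\|\tilde x-x\|\to0$, the entries of $\tilde w$ are bounded below by a positive constant, and $(a,\tilde w)\Rightarrow(\Sigma,W)$.

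Then the value of the new program tends to $\Lambda$. Any random vectors $u\in N$ with $\ip{\tilde w}{|\tilde x+u|}\le\Lambda+o(1)$ satisfy $(a,\tilde w,u)\Rightarrow(\Sigma,W,H)$. In case (ii), the new primal and dual solutions satisfy $(a,h,v)\Rightarrow(\Sigma,H,V)$.
\end{lem}

These lemmas are proved in Appendices~\ref{app:limit} and~\ref{app:transfer}.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We use induction on $t$. The hypothesis is that there is a chain whose tuple $a$ converges to a state $\Sigma$, and that each $\hat x^s$ with $s<t$ is within $o(1)$ of a fixed one of $x,x+h^1,\dots,x+h^r$. For $t=1$ the chain is empty.

Let $\kappa>0$ be a lower bound for $w^t$. By Definition~\ref{def:entry} and the hypothesis, there are Lipschitz functions $g_l\ge\kappa$ such that w.h.p.\ $\|w^t-g_l(x,h^1,\dots,h^r)\|\le1/l$. The variables $g_l(X,H_1,\dots,H_r)$ are therefore Cauchy in $L^2$. Call their limit $W$. Let $l$ grow slowly with $n$, and add the noise of a chain to $x$ and to $g_l(x,h^1,\dots,h^r)$. This produces data $(\tilde x,\tilde w)$ as in Lemma~\ref{lem:transfer}, with $\|\tilde w-w^t\|\to0$.

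The objectives $\ip{\tilde w}{|\tilde x+u|}$ and $\ip{w^t}{|x+u|}$ differ by $o(1)$ uniformly over bounded $\|u\|$. By \eqref{eq:kashin}, their near-minimizers over $N$ are bounded. So the two objectives have the same sequences of $o(1)$-minimizers.

If $u$ and $u'$ are two such sequences, so is $(u+u')/2$. By Lemma~\ref{lem:transfer}, the norms of all three tend to $\|H\|$. The parallelogram law gives $\|u-u'\|\to0$, which is the stability assertion.

In case (i), the corresponding vector among $0,h^1,\dots,h^r$ has objective value tending to $\Lambda$. It is thus within $o(1)$ of $\hat x^t-x$, and we leave the chain unchanged. In case (ii) we append the new program to the chain. In both cases the hypothesis holds for $t+1$, and it implies the joint convergence.
\end{proof}

\subsection{Reduction to First-Order Methods}

A \emph{first-order method} starts from $y$ and performs a fixed number of operations. Each is a multiplication by $\A$ or $\A^T$, or a fixed Lipschitz function applied entrywise to earlier vectors. For noiseless linear measurements, \cite[Theorem~1]{CMW} states the following. If $x$ has i.i.d.\ entries distributed as $X$, then the output $z$ of a method with $s$ iterations satisfies
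\begin{equation}\label{eq:cmw}
\lim_{n\to\infty}\|z-x\|^2\ge\mmse(\sigma_s),\qquad\text{where }\sigma_0=\infty,\quad\sigma_{s+1}^2=\mmse(\sigma_s)/\delta .
\end{equation}
The bound extends to our signals. Indeed, $x$ is within $o(1)$ of a permutation of an i.i.d.\ vector, and the law of $\A$ is invariant under column permutations. Also, the output is Lipschitz in $x$ when the operator norm of $\A$ is bounded.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $\delta<\mu$, then for large $n$ some nonzero vector of $N$ is supported on $K$. Every weighted $\ell_1$ norm is affine near $x$ in that direction, so $x$ is never a unique minimizer.

Now suppose $\mmse(\tau)>\delta\tau^2$. By monotonicity, $\sigma_s\ge\tau$ for all $s$ in \eqref{eq:cmw}. Call a vector \emph{reachable} if, for every $\epsilon>0$, some first-order method approximates it within $\epsilon$, with probability at least $1-\epsilon$ for all large $n$. It suffices to show that each $\hat x^t$ is reachable. Assume this for the earlier steps. Then $w=w^t$ is reachable by Definition~\ref{def:entry}.

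W.h.p.\ the $m$ singular values of $\A$ lie in an interval $[1/C_1,C_1]$. Let $\gamma=C_1^{-2}$ and $0<\lambda<1$, and consider
\[
\Phi(z)=\frac1{2n}|\A z-y|_2^2+\lambda\ip w{|z|},\qquad
z_{j+1}=\eta\big(z_j-\gamma\A^T(\A z_j-y);\,\gamma\lambda w\big),\quad z_0=0 .
\]
The proximal gradient inequality \cite[Lemma~2.3]{BT} says that, for every $z'$,
\[
2\gamma\big(\Phi(z_{j+1})-\Phi(z')\big)\le\|z_j-z'\|^2-\|z_{j+1}-z'\|^2 .
\]
In particular $\Phi(z_j)$ is nonincreasing. Sum the inequality with $z'=\hat x^t$, whose norm is bounded. For $j=\lceil\lambda^{-2}\rceil$ we obtain $\Phi(z_j)\le\lambda\ip w{|\hat x^t|}+C\lambda^2$.

Hence $z_j$ is within $C\sqrt\lambda$ of a feasible vector whose weighted $\ell_1$ objective is within $C\sqrt\lambda$ of the minimum. Theorem~\ref{thm:stable} gives, for every $\epsilon>0$,
\[
\lim_{\lambda\to0}\ \limsup_{n\to\infty}\ \Prob\big(\|z_j-\hat x^t\|>\epsilon\big)=0 .
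\]
For fixed $\lambda$, the map $w\mapsto z_j$ is Lipschitz uniformly in $n$. Replacing $w$ by a sufficiently accurate nonnegative first-order approximation shows that $\hat x^t$ is reachable.
\end{proof}

We can now verify the claims made about Definition~\ref{def:entry}. Suppose an algorithm is entrywise before step $t$, so that its earlier solutions have a limiting law by Theorem~\ref{thm:stable}. Let $w^t=g(\hat x^1,\dots,\hat x^{t-1};\vartheta)$, where the parameter $\vartheta$ converges to a constant. Assume that $g$ is bounded below by a positive constant, has linear growth locally uniformly in $\vartheta$, and is continuous almost everywhere under the limiting law. Approximation in $L^2$ by Lipschitz functions then shows that step $t$ is entrywise.

By induction this covers Algorithm~\ref{alg:main}, with $\vartheta$ consisting of $m/n$ and the coefficients of Step 4. It also covers the algorithm of \cite{KXAH} in the range $\mu<\delta<\delta_*$, with $\vartheta$ the $k$-th largest entry of $|\hat x^1|$. This quantile converges because, by part (b), the first step falls under case (ii), so $|\hat X_1|$ has a positive density on $(0,\infty)$ of total mass $\delta$.

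\section{The Size of the Improvement}
\label{sec:size}

Let $d(\tau)=\mmse(\tau)/\tau^2$. Comparison with hard thresholding at level $\lambda\tau$ gives
\begin{equation}\label{eq:hard}
d(\tau)\le\E\,\varrho_\lambda(X/\tau),\qquad
\varrho_\lambda(s)=\E\big[Z^2;|s+Z|>\lambda\big]+s^2\,\Prob(|s+Z|\le\lambda).
\end{equation}
The function $\varrho_\lambda$ is bounded and continuous, and tends to $1$ as $|s|\to\infty$. Also $\varrho_\lambda(0)\to0$ as $\lambda\to\infty$. Hence $\limsup_{\tau\to0}d(\tau)\le\mu$. Since $d(\tau)\to0$ as $\tau\to\infty$, either $\delta_*=\mu$ or $\delta_*=d(\tau)$ for some $\tau$.

\subsection{Gaussian Nonzero Entries}

\begin{cor}\label{cor:gauss}
Let the nonzero entries be standard normal, and put $\mu_*(\delta)=\sup\{\mu:\delta_*<\delta\}$. If $\mu<\mu_*(\delta)$, Algorithm~\ref{alg:main} recovers $x$ w.h.p.\ in a bounded number of steps. If $\mu>\mu_*(\delta)$, no entrywise algorithm does. Moreover $\mu_*(\delta)>\mu_W(\delta)$ for every $\delta$, and
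\[
\liminf_{\delta\to0}\frac{\mu_*(\delta)}{\mu_W(\delta)}\ge\frac1\chi>4.6,\qquad
\chi=\max_{t>0}\frac{\E[Z^2;|Z|\le t]}{t^2}\approx0.214 .
\]
\end{cor}

\begin{proof}
Let $c=1/(1+\tau^2)$. The posterior mean given $Y=X+\tau Z$ has magnitude at most $c|Y|$, so its risk given $X=0$ is at most $c^2\tau^2$. Its risk given $X\ne0$ is at least $c\tau^2$, the optimum for a Gaussian prior. The same estimator therefore has strictly smaller risk at any smaller $\mu$. So $d(\tau)$, and hence $\delta_*$, is strictly increasing in $\mu$. The first two claims now follow from Theorem~\ref{thm:main}.

The weak threshold satisfies \cite{DJM}
\[
\delta=\min_{\alpha\ge0}\big\{\mu_W(1+\alpha^2)+(1-\mu_W)\E\,\eta(Z;\alpha)^2\big\}.
\]
The minimizing $\alpha$ is positive, and $\E(\eta(s+Z;\alpha)-s)^2<1+\alpha^2$ for every $s$. At $\mu=\mu_W$ we thus have $d(\tau)<\delta$ for all $\tau$, and so $\delta_*<\delta$. Next, $\mmse(\tau)$ is concave in $\mu$ and vanishes at $\mu=0$. Multiplying $\mu$ by $1+\epsilon$ therefore multiplies $\delta_*$ by at most $1+\epsilon$. This gives $\mu_*>\mu_W$.

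For the last claim take $\lambda^2=2\log(1/\mu)$ and $\lambda'=\lambda+\sqrt\lambda$. As $\mu\to0$ we have $\varrho_\lambda(0)=O(\lambda\mu)$ and $\varrho_\lambda(s)\le2+s^2\one\{|s|\le\lambda'\}$. By \eqref{eq:hard},
\[
\delta_*\le O(\lambda\mu)+\mu(2+\chi\lambda'^2)=(\chi+o(1))\,2\mu\log(1/\mu).
\]
On the other hand $\delta\sim2\mu_W\log(1/\mu_W)$ as $\delta\to0$ \cite{DT}.
\end{proof}

Thus the supremum of the achievable values of $\epsilon_0$ is $\mu_*/\mu_W-1$. As a numerical illustration, \cite{KMSSZ} reports the Bayes AMP threshold $\delta_*\approx0.59$ at $\mu=0.4$, whereas $\mu_W(0.59)\approx0.255$. This corresponds to $\epsilon_0\approx0.57$.

\subsection{Rescaled Columns}

Following \cite{XC}, suppose that the measurements are $y=\A Dx$ for a known random diagonal matrix $D$. We take the scales to be log-uniform, much like the exponential power allocation of \cite{JB}. Reweighted $\ell_1$ minimization then approaches the rate $m=k$, which AMP approaches with spatially coupled matrices \cite{KMSSZ,DJaM}.

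\begin{cor}\label{cor:scale}
For all $0<\mu<\delta<1$ there is $L=L(\mu,\delta)$ with the following property. Let $\log D_{ii}$ be i.i.d.\ uniform on $[0,L]$ and independent of $\A$. For every signal in the model of Section~\ref{sec:model}, Algorithm~\ref{alg:main} applied to $\A$ and $y=\A Dx$ outputs $Dx$ w.h.p., after a bounded number of programs.
\end{cor}

\begin{proof}
We have $Dx\Rightarrow X'=D_{11}X$, with independent factors. Let $\epsilon=(\delta-\mu)/3$. Choose $\lambda$, and then $M>1$, so that $\varrho_\lambda(s)\le\epsilon$ for $|s|\le1/M$ and $\varrho_\lambda(s)\le1+\epsilon$ for $|s|\ge M$. For every $\tau$ and every law of $X$,
\[
\Prob(1/M<|X'|/\tau<M)\le\frac{2\log M}L .
\]
By \eqref{eq:hard}, $\delta_*(X')\le\mu+\epsilon+2(\sup\varrho_\lambda)(\log M)/L$. This is less than $\delta$ for large $L$, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

\section{Conclusion}

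We determined the best threshold of entrywise reweighted $\ell_1$ minimization with a bounded number of steps, and attained it without knowledge of the signal law. The threshold is a function of the scalar estimation error $\mmse(\tau)$ and the sparsity. No density, symmetry or condition at the origin is needed.

Some questions remain. Our algorithm keeps running averages of its solutions, and we do not know whether a rule that uses only the latest solution can reach $\delta_*$. We have not tried to minimize the number of programs. The converse does not cover a number of steps that grows with $n$, or weights outside Definition~\ref{def:entry}.

\appendix

\section{Proof of Lemma~\ref{lem:cond}}
\label{app:cond}

\emph{Uniqueness.} Fix $N$. For almost every $(\tilde x,\tilde w)$, a dimension count shows two things. Every point of $\tilde x+N$ has at least $m$ nonzero entries, and every $v\in N^\perp$ has $|v_i|=\tilde w_i$ for at most $m$ indices. By complementary slackness, there is then one set $S$ of size $m$ such that every optimal pair satisfies
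\[
\operatorname{supp}(\tilde x+h)=S=\{i:|v_i|=\tilde w_i\},
\]
with one sign pattern $s$ on $S$. No nonzero vector of $N$ is supported on $S$, since adding a multiple of it to $\tilde x+h$ would create another zero. Thus $N=\{u:u_S=Mu_{\overline S}\}$ for a matrix $M$, and
\begin{equation}\label{eq:chart}
h_{\overline S}=-\tilde x_{\overline S},\qquad h_S=Mh_{\overline S},\qquad v_S=s\,\tilde w_S,\qquad v_{\overline S}=-M^Tv_S .
\end{equation}
This proves uniqueness. We call $M$ the coordinate of $N$ in the chart $S$.

\emph{The uniform measure in a chart.} Let $\pi_S(N)$ be the absolute determinant of the coordinate projection $N\to\R^{\overline S}$. Take orthogonal subspaces $\sH,\sV$, and put $q=n-\dim\sH-\dim\sV$. The conditions $\sH\subseteq N\subseteq\sV^\perp$ define an affine space $\mathcal A$ of matrices $M$. If $\mathcal A$ is nonempty, it has full $\nu$-measure, and we claim that
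\begin{equation}\label{eq:density}
d\nu\propto\pi_S^{\,q}\,dM\qquad\text{on }\mathcal A .
\end{equation}

A translation $M\mapsto M+B$ of $\mathcal A$ is induced by the shear $L$ that adds $Bu_{\overline S}$ to $u_S$. This shear fixes $\sH$ pointwise, preserves $\sV^\perp$, and has determinant one on the $q$-dimensional space $\sV^\perp/\sH$. It multiplies volume on $N$, and hence on $N/\sH$, by $\pi_S(N)/\pi_S(LN)$.

We use the following consequence of the Blaschke--Petkantschin formula \cite[Section~7.2]{SW}. If a linear map of determinant one on $\R^q$ multiplies volume on a subspace by $t$, then its action on the Grassmannian has Jacobian $t^{-q}$ at that subspace. It follows that $\pi_S^{-q}d\nu$ is translation invariant on $\mathcal A$, which is \eqref{eq:density}.

\emph{Conditioning.} Suppose that $N$ has conditional law $\rho\,d\nu$ before a program. Revealing $(\tilde x,\tilde w)$ does not change this law. For fixed $(S,s)$, formula \eqref{eq:chart} makes $(h,v)$ an affine function of $M$. The event that $(S,s)$ is the optimal pattern is
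\[
\operatorname{sgn}(\tilde x+h)_S=s,\qquad|v_{\overline S}|<\tilde w_{\overline S},
\]
and this is a union of fibers of the affine function. The fiber over $(h,v)$ is the affine space that belongs to $\sH+\R h$ and $\sV+\R v$. Let $\nu'$ and $q'$ refer to this new pair of subspaces. By Fubini's theorem and \eqref{eq:density}, the conditional law on the fiber is proportional to $\rho\,\pi_S^{q}\,dM$, that is, to $\rho\,\pi_S^{q-q'}d\nu'$. After $r$ programs,
\[
\rho\propto\prod_{j=1}^r\pi_{S_j}^{\,e_j},\qquad e_j\in\{0,1,2\}.
\]

\emph{Moments.} Under $\nu$, the space $N$ is the sum of $\sH$ and the range of a uniform orthonormal $d$-frame $Q$ in $(\sH\oplus\sV)^\perp\cong\R^q$, where $d=n-m-\dim\sH$. Eliminate the columns that span $\sH$ from the determinant defining $\pi_{S_j}$. This shows that $\pi_{S_j}$ is a constant times $|\det F^TQ|$, for a fixed $q\times d$ matrix $F$ of full rank. By rotation invariance, it is distributed as a constant times $|\det Q_{[d]}|$, where the subscript selects the first $d$ rows.

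Write a Gaussian $q\times d$ matrix as $B=QT$, with $T$ triangular and independent of $Q$. Then $|\det Q_{[d]}|\,|\det T|=|\det B_{[d]}|$, and the right side is a product of independent chi variables with $1,\dots,d$ degrees of freedom. Let $\ell_j=\log\pi_{S_j}-\int\log\pi_{S_j}\,d\nu$, and let $\psi_1$ be the trigamma function. For $t\ge0$, Jensen's inequality in $T$ and the moments of the chi distribution give
\[
\log\int e^{t\ell_j}d\nu\le\frac{t^2}8\sum_{i=1}^d\psi_1(i/2)\le\frac{t^2}8\sum_{i=1}^d\frac6i\le t^2\log(3n).
\]
Jensen's inequality for the normalizing constant gives $\rho\le\exp(\sum_je_j\ell_j)$. H\"older's inequality, with $t=2re_j\le4r$, completes the proof.\qed

\section{Proof of Lemma~\ref{lem:limit}}
\label{app:limit}

We first record two properties of a state.
\begin{enumerate}
\item[(A)] If $0\ne U\in\cH$, then $\Prob(X+U\ne0)\ge\delta$, with equality only if $U\in\{H_1,\dots,H_r\}$.
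\item[(B)] If $S\in\cV$, then $\Prob(|S|=W)\le\delta$.
\end{enumerate}

For (A), note that given $X$, the law of $(\hat X_1,\dots,\hat X_r)$ has the same null sets as the $r$-fold product of the measure ``unit atom at zero plus Lebesgue measure''. Write
\[
X+U=\Big(1-\sum_jb_j\Big)X+\sum_jb_j\hat X_j .
\]
This is almost surely nonzero on the union of the events $\{\hat X_j\ne0\}$ with $b_j\ne0$. That union has probability at least $\delta$, and more than $\delta$ if two coefficients are nonzero. If only $b_j$ is nonzero and $b_j\ne1$, then $X+U$ is also nonzero on $\{X\ne0,\hat X_j=0\}$, which has positive probability.

For (B), the case $S=0$ is trivial, so suppose that $V_j$ has a nonzero coefficient in $S$. Fix $X$ and all $Y_i$ with $i\ne j$, and vary $Y_j$ within $[-\theta_jW_j,\theta_jW_j]$. No $\hat X_i$ changes. Hence neither $W$ nor any $V_i$ with $i\ne j$ changes, while $V_j=Y_j/\theta_j$. So $|S|=W$ for at most two such values of $Y_j$. Given $X$, the $Y_i$ have a joint density. Therefore $\Prob(|S|=W,\hat X_j=0)=0$, which gives (B).

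\emph{Existence.} Let $\Pi$ be the projection onto $\cH\oplus\R G$. On $\cK$ we have $\sqrt\delta\|U\|\le\|\Pi U\|$. Truncating an orthonormal basis of this finite-dimensional space gives $\|\Pi U\|\le\epsilon\|U\|+C_\epsilon\E|U|$ for every $\epsilon>0$. Thus $\|U\|\le C\,\E|U|$ on $\cK$. Since $W$ is bounded below, minimizing sequences are bounded in $L^2$, and weak compactness gives a minimizer $H$.

The objective is convex and continuous on $L^2$. The optimality condition therefore provides $V\in\cK^*$ with
\begin{equation}\label{eq:kkt}
|V|\le W,\qquad V(X+H)=W|X+H|,\qquad\ip HV=0 .
\end{equation}
All feasible $U$ and $S$ satisfy $\ip W{|X+U|}\ge\ip S{X+U}\ge\ip SX$. So $V$ is a maximizer, the two values agree, and a feasible pair is optimal exactly when it satisfies \eqref{eq:kkt}. In particular, an optimal pair on the space generated by $(\Sigma,G)$ stays optimal on any larger space. Below, $(H,V)$ is any optimal pair.

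\emph{The case $H^\circ=0$, $H\ne0$.} The event $E=\{X+H\ne0\}$ is determined by $\Sigma$, and $\Prob(E)\ge\delta$ by (A). By \eqref{eq:kkt}, $V^\circ\one_E$ is a function of $\Sigma$. Hence
\[
\sqrt{1-\delta}\,\|V^\circ\|\le\ip G{V^\circ}=\ip{G\one_{E^c}}{V^\circ}\le\sqrt{1-\delta}\,\|V^\circ\| .
\]
If $V^\circ\ne0$, equality makes it a nonzero multiple of $G\one_{E^c}$. This contradicts $|V|\le W$, since $G$ is unbounded and independent of $\Sigma$. So $V\in\cV$, and (B) gives $\Prob(E)\le\delta$. By (A), $H$ is one of the $H_j$.

Consequently, if every minimizer has $H^\circ=0$, the set of minimizers is finite and convex. It is then a single point, and (i) holds.

\emph{The case $H^\circ\ne0$.} Suppose first that $V^\circ=0$. The event $E=\{|V|=W\}$ is then determined by $\Sigma$, and $\Prob(E)\le\delta$ by (B). Outside $E$ we have $H=-X$. Hence
\[
\sqrt\delta\,\|H^\circ\|\le\ip G{H^\circ}=\ip{G\one_E}{H^\circ}\le\sqrt\delta\,\|H^\circ\| ,
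\]
and $H^\circ$ is a nonzero multiple of $G\one_E$. On $E$, the variable $X+H$ then takes both signs given $\Sigma$, whereas \eqref{eq:kkt} fixes its sign. So $V^\circ\ne0$.

By \eqref{eq:kkt}, $H^\circ\perp V^\circ$. The two cone constraints and Bessel's inequality for the unit vector $G$ force equality in both constraints, and
\begin{equation}\label{eq:G}
G=\sqrt\delta\,\frac{H^\circ}{\|H^\circ\|}+\sqrt{1-\delta}\,\frac{V^\circ}{\|V^\circ\|}.
\end{equation}
Write this as $\sigma G=H^\circ+\theta V^\circ$, with $\sigma=\|H^\circ\|/\sqrt\delta$ and $\theta>0$. Then $Y=X+H+\theta V$ is a function of $\Sigma$ plus $\sigma G$, and \eqref{eq:kkt} gives $X+H=\eta(Y;\theta W)$. Integration by parts yields
\[
\sigma\,\Prob(X+H\ne0)=\ip GH=\delta\sigma .
\]
Hence $(\Sigma,H,V)$ is a state.

It remains to prove uniqueness in this case. If $H'$ is another minimizer, then either $H'^\circ=0$ or \eqref{eq:G} holds for $(H',V)$. In both cases $H'^\circ=cH^\circ$ with $c\ge0$. So $(X+H')-c(X+H)$ is a function of $\Sigma$. It vanishes on $\{|V|<W\}$, which has positive conditional probability given $\Sigma$, and so it vanishes identically. Since $\Lambda>0$, equality of the objective values gives $c=1$.

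If $V'$ is another maximizer, then \eqref{eq:G} for $(H,V')$ shows that $V'-cV$ is a function of $\Sigma$ for some $c>0$. It equals $(1-c)W$ when $X+H>0$ and $-(1-c)W$ when $X+H<0$. Both events have positive conditional probability, so $c=1$ and $V'=V$.\qed

\section{Proof of Lemma~\ref{lem:transfer}}
\label{app:transfer}

Add $(\tilde x,\tilde w)$ to the $\sigma$-field $\cF$ of the first $r$ programs. This does not change the conditional law of $N$. W.h.p.\ $\sH$ and $\sV$ have dimension $r$. Write $u^\circ$ for the component of $u$ orthogonal to $\sH\oplus\sV$.

\emph{The comparison.} Let $T_n\subseteq\sV^\perp$ be $\cF$-measurable compact sets on which $\|u\|\le C$. Suppose that $\Prob(N\cap T_n\ne\emptyset)$ does not tend to zero. Along a subsequence we can fix realizations of $\cF$ for which $(a,\tilde w,\tilde x)\Rightarrow(\Sigma,W,X)$ and the conditional probability of this event stays bounded below. By Lemma~\ref{lem:cond} and the Cauchy--Schwarz inequality, $\nu(N\cap T_n\ne\emptyset)\ge n^{-C}$.

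Under $\nu$ we have $N=\sH\oplus\ker B$, where $B$ is a standard Gaussian map from $(\sH\oplus\sV)^\perp$ to $\R^{m-r}$. Let $g\in\R^n$ and $g'\in\R^{m-r}$ be independent standard Gaussian vectors. Gordon's inequality \cite{Gordon,TOH} gives
\[
\Prob\Big(\min_{u\in T_n}|Bu^\circ|_2=0\Big)\le2\,\Prob(\Xi\ge0),\qquad
\Xi=\max_{u\in T_n}\Big\{\ip g{u^\circ}-\frac{|g'|_2}{\sqrt n}\|u^\circ\|\Big\}.
\]
The variable $\Xi$ is $O(n^{-1/2})$-Lipschitz in $(g,g')$, and it is nonnegative with probability at least $n^{-C}/2$. By Gaussian concentration, $\Xi\ge-o(1)$ w.h.p.

Fix realizations of $(g,g')$ for which this holds, $|g'|_2^2/n\to\delta$, and $(a,\tilde w,g)\Rightarrow(\Sigma,W,G)$. Let $u\in T_n$ attain the maximum. Along a further subsequence, the empirical law of $(a,\tilde w,g,u)$ converges weakly to the law of some $(\Sigma,W,G,U)$, and $\|u\|^2\to\|U\|^2+\zeta$ with $\zeta\ge0$. The norm of $u$ is bounded and the other vectors are uniformly square integrable. So inner products of $u$ with those vectors converge, and so does $\ip{\tilde w}{|\tilde x+u|}$. We obtain
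\begin{equation}\label{eq:defect}
U\perp\cV,\qquad\ip GU\ge\sqrt\delta\,\big(\|U^\circ\|^2+\zeta\big)^{1/2}.
\end{equation}
Thus $U\in\cK$. If $U$ satisfies the cone constraint with equality, then $\zeta=0$, and the convergence holds in the Wasserstein distance.

The same argument applies to $N^\perp$ and bounded subsets of $\sH^\perp$. There $\delta$ is replaced by $1-\delta$, and the limit lies in $\cK^*$.

\emph{The value and the primal solution.} Fix $\epsilon>0$. If $N^\perp$ met the set
\[
\{s\perp\sH:\ |s|\le\tilde w,\ \ip s{\tilde x}\ge\Lambda+\epsilon\}
\]
with probability not tending to zero, the comparison would give a dual feasible point of \eqref{eq:limit} with value above $\Lambda$. So, by the duality in \eqref{eq:chain}, the new program has value at most $\Lambda+o(1)$.

Next let $u\in N$ have objective value at most $\Lambda+\epsilon_n$ w.h.p., where $\epsilon_n\to0$. By \eqref{eq:kashin}, $\|u\|\le C$ w.h.p. Let $T_n$ be the set of $u'\perp\sV$ that obey these two bounds and for which the empirical law of $(a,\tilde w,u')$ is at Wasserstein distance at least $\epsilon$ from the law of $(\Sigma,W,H)$. Suppose that $N$ meets $T_n$ with probability not tending to zero. The comparison gives a minimizer $U$ of \eqref{eq:limit}. By Lemma~\ref{lem:limit}, $U=H$, and then $\zeta=0$ in \eqref{eq:defect}. This contradicts the definition of $T_n$. Hence $(a,\tilde w,u)\Rightarrow(\Sigma,W,H)$. Taking $u=h$ shows that the value tends to $\Lambda$.

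\emph{The joint law.} In case (ii), the maximizer $V$ is unique and satisfies its cone constraint with equality. The argument just given, applied to $N^\perp$, shows that $(a,\tilde w,v)\Rightarrow(\Sigma,W,V)$.

Consider any subsequential limit $(\Sigma,W,H',V')$ of $(a,\tilde w,h,v)$. The conditional laws of $H'$ and of $V'$ given $\Sigma$ are now known. Complementary slackness is a closed condition, so $V'$ is a subgradient of $W|\cdot|$ at $X+H'$. Given $\Sigma$, the pair $(H',V')$ is therefore supported on a monotone subset of the plane. Two laws on the line have only one such coupling, and by \eqref{eq:kkt} it is the law of $(H,V)$ given $\Sigma$. Hence $(a,h,v)\Rightarrow(\Sigma,H,V)$.\qed

\end{document}
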